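\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\val{\operatorname{val}}
\newcommand\rep{\operatorname{rep}}
\newcommand\cN{\mathcal{N}}
\newcommand\cL{\mathcal{L}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bt{\mathbf{t}}
\newcommand\shift{\mathsf{S}}
\newcommand{\iv}[2]{[#1\mathinner{{\ldotp}{\ldotp}}#2)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\title[Synchronization of Generalized Abelian Complexity]{Synchronization of Generalized Abelian Complexity for Balanced Substitutive Sequences}
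\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-abelian complexity $\rho^k(n)$ of a sequence counts its length-$n$ factors, two factors being identified when they contain each word of length at most $k$ equally often. When can a finite automaton compute it? For an aperiodic fixed point of any nonerasing substitution, we show that $\rho^k$ is automatic in the Dumont--Thomas numeration system if and only if it is bounded. No Pisot or primitivity assumption is needed. For a sequence that is automatic in a numeration system with regular addition, we show that if every $\rho^k$ is bounded, then the two-dimensional function $(k,n)\mapsto\rho^k(n)$ is synchronized and is $O(k)$. Both results strengthen theorems of Couvreur, Delacourt, Ollinger, Popoli, Shallit, and Stipulanti. We also settle their conjecture on the Tribonacci sequence: its first assertion is false and its second is true.
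\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{$k$-abelian complexity} $\rho^k_\bx$ of a sequence $\bx$, due to Karhum\"aki et al.~\cite{KSZ}, interpolates between abelian complexity and factor complexity. (Section~\ref{sec:def} contains the definitions.) Parreau et al.~\cite{PRRV} conjectured that it is regular whenever $\bx$ is automatic. Allouche et al.~\cite{ARRSS} recently disproved this, already for $k=1$, so positive results need a hypothesis on $\bx$.

Couvreur et al.~\cite{CDOPSS} obtained two such results. First, if $\bx$ is automatic and uniformly factor-balanced, then $(k,n)\mapsto\rho^k_\bx(n)$ is regular~\cite[Theorem~9]{CDOPSS}. Second, if $\bx$ is a fixed point of a primitive substitution $\tau$ whose $2$-block substitution $\tau_2$ is ultimately Pisot, then each $\rho^k_\bx$ is automatic~\cite[Corollary~41]{CDOPSS}. Espinoza et al.~\cite{EPS} then gave criteria for uniform factor-balancedness of linearly recurrent sequences. In particular, as also follows from the work of Adamczewski~\cite{Ada}, a fixed point of a primitive substitution has this property as soon as its length-$2$ factors are balanced.

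In this paper, we improve both results of~\cite{CDOPSS}. In the first, we replace \emph{regular} by the stronger conclusion \emph{synchronized}, and we only assume that each $\rho^k_\bx$ is bounded (Theorem~\ref{thm:main}). This assumption is decidable, and it is necessary for all the $\rho^k_\bx$ to be automatic. Synchronization allows the value $\rho^k_\bx(n)$ itself to appear in first-order statements, which an automaton can then decide. In the second, we remove the Pisot and primitivity assumptions: for every aperiodic fixed point of a nonerasing substitution and every $k$, the function $\rho^k_\bx$ is automatic exactly when it is bounded (Theorem~\ref{thm:subst}). The passage from a bounded number of intervals of first occurrences to synchronization is an idea of Go\v{c} et al.~\cite{GSS}, who used it for factor complexity. Our task is to obtain such a bound for $k$-abelian classes, uniformly in $k$. None of our proofs requires a computer.

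The paper is organized as follows. Section~\ref{sec:def} collects notation and the results that we quote. Section~\ref{sec:balanced} treats automatic sequences. It ends with the Tribonacci sequence, whose two-dimensional complexity was conjectured to be non-synchronized, yet computed by a sequence automaton of polynomial $(X-1)(X^3-X^2-X-1)$~\cite[Conjecture~44]{CDOPSS}. We refute the first claim and prove the second. Section~\ref{sec:subst} treats fixed points of substitutions and their morphic images, and gives a dichotomy in the Pisot case. Section~\ref{sec:open} lists what remains open.

\section{Definitions and Notations}
\label{sec:def}

\subsection{General and abelian combinatorics on words}

Let $\bx$ be a sequence over a finite alphabet $A$. We write $\bx\iv{i}{j}=\bx[i]\cdots\bx[j-1]$. The set of length-$n$ factors of $\bx$ is $\cL_n(\bx)$, and $p_\bx(n)=\#\cL_n(\bx)$. We say that $\bx$ is \emph{aperiodic} if it is not ultimately periodic. The number of occurrences of $w$ in $u$ is $|u|_w$, and $\psi_k(u)=(|u|_w)_{w\in A^k}$. We write $u\sim_k v$ if $|u|_w=|v|_w$ for all $w$ of length at most $k$. For $k\ge1$, we let $\rho^k_\bx(n)$ be the number of $\sim_k$-classes in $\cL_n(\bx)$. Clearly $\rho^k_\bx\le\rho^{k+1}_\bx$.

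\begin{lemma}[{\cite[Lemma~2.3]{KSZ}}]
\label{lem:ksz}
Let $|u|=|v|=n$. If $n\le k-1$, then $u\sim_kv$ if and only if $u=v$. If $n\ge k-1$, then $u\sim_k v$ if and only if $\psi_k(u)=\psi_k(v)$ and $u,v$ have the same length-$(k-1)$ prefix. In that case they also have the same length-$(k-1)$ suffix.
\end{lemma}

A word $w$ is \emph{$C$-balanced} in $\bx$ if $\bigl||u|_w-|v|_w\bigr|\le C$ for all factors $u,v$ of equal length. It is \emph{balanced} if this holds for some $C$. The function $\rho^k_\bx$ is bounded if and only if all words of length $k$ are balanced~\cite[Lemma~5.2]{KSZ}. The sequence $\bx$ is \emph{factor-balanced} if all words are balanced, that is, if every $\rho^k_\bx$ is bounded. It is \emph{uniformly factor-balanced} if a single $C$ works for all words.

Let $S_w(N)$ be the number of occurrences of $w$ in $\bx$ that start at a position smaller than $N$. If $w$ is $C$-balanced, then $|S_w(N+N')-S_w(N)-S_w(N')|\le C$. Fekete's lemma then gives a \emph{frequency} $\mu_w$ such that
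\begin{equation}
\label{eq:disc}
|S_w(N)-\mu_wN|\le C\quad\text{for all }N\in\NN.
\end{equation}
Conversely, \eqref{eq:disc} implies that $w$ is $4C$-balanced.

The \emph{Rauzy graph} $G_k$ has vertex set $\cL_{k-1}(\bx)$ and edge set $\cL_k(\bx)$. Each edge goes from its prefix to its suffix, and the graph is connected. A vertex is \emph{right special} (resp., \emph{left special}) if its out-degree (resp., in-degree) is at least $2$, and \emph{bispecial} if it is both. The \emph{extension graph} of a factor $w$ is the bipartite graph with an edge $(a,b)$ for each factor $awb$ with $a,b\in A$.

\begin{theorem}[Cassaigne~\cite{Cas}]
\label{thm:cas}
If $p_\bx(n)=O(n)$, then $p_\bx(n+1)-p_\bx(n)$ is bounded.
\end{theorem}

\subsection{Automatic, synchronized, and regular sequences}

We use the framework of~\cite{CCDO,CDOPSS}. A \emph{numeration system} $\cN$ is given by a regular language $L$ over a digit set $D=\{0,\dots,\#D-1\}$, with $\varepsilon\in L$ and $u\in L\Leftrightarrow 0u\in L$. The words of $L$ without leading zero, listed in radix order, are $\rep(0),\rep(1),\dots$, and $\val(0^j\rep(n))=n$. Tuples of words of equal length are read in parallel, most significant digit first. A relation on $\NN$ is \emph{$\cN$-synchronized} if the representations of its tuples form a regular language, and a function is $\cN$-synchronized if its graph is. A function is \emph{$\cN$-automatic} if a deterministic finite automaton with output (DFAO) computes it, and \emph{$\cN$-regular} if a rational series computes it. The system $\cN$ is \emph{regular} if addition is synchronized.

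In a regular system, every relation that is first-order definable from addition, synchronized relations, and automatic sequences is effectively synchronized; see~\cite{ShBook}. We simply call such a relation \emph{definable}. A definable function with finitely many values is automatic.

\begin{theorem}[{Couvreur et al.~\cite[Lemma~6 and Theorem~9, with their proofs]{CDOPSS}}]
\label{thm:source}
Let $\bx$ be automatic in a regular numeration system $\cN$. The function
\[
\Delta_\bx(i,j,j',k,n)=|\bx\iv{j}{j+n+k}|_{\bx\iv{i}{i+k}}-|\bx\iv{j'}{j'+n+k}|_{\bx\iv{i}{i+k}}
\]
is effectively $\cN$-regular. If $\bx$ is uniformly factor-balanced, then the relation $\{(i,j,k,n)\mid\bx\iv{i}{i+n}\sim_k\bx\iv{j}{j+n}\}$ is effectively $\cN$-synchronized.
\end{theorem}

Let $\tau$ be a nonerasing substitution such that $\tau(a)$ starts with $a$ and $|\tau(a)|\ge2$, and let $\bx=\tau^\omega(a)$. Its \emph{addressing automaton} has state set $A$, initial state $a$, and a transition from $b$ to $\tau(b)[d]$ labeled $d$ for each $d<|\tau(b)|$. The labels of the paths starting from $a$ form the language $L$ of the \emph{Dumont--Thomas numeration system} $\cN_\tau$~\cite{DT,CCDO}. A word $u\in L$ leads to the state $\bx[\val(u)]$, so $\bx$ is $\cN_\tau$-automatic. For $ud\in L$ with $d\in D$, we have
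\begin{equation}
\label{eq:dt}
\bx\iv{0}{\val(ud)}=\tau\bigl(\bx\iv{0}{\val(u)}\bigr)\,p,
\end{equation}
where $p$ is the length-$d$ prefix of $\tau(\bx[\val(u)])$.

The substitution $\tau$ is \emph{ultimately Pisot} if the characteristic polynomial of its incidence matrix $M_\tau=(|\tau(b)|_c)_{b,c\in A}$ is a power of $X$ times the minimal polynomial of a Pisot number. In that case $\cN_\tau$ is effectively regular~\cite{CCDO}.

\section{The case of factor-balanced sequences}
\label{sec:balanced}

In this section, $\cN$ is a regular numeration system and $\bx$ is $\cN$-automatic. We first show that balance is always uniform. We then count $k$-abelian classes in Rauzy graphs, and finally combine the two.

\subsection{From balance to uniform balance}

The first lemma adapts Cobham's proof that automatic sequences have linear factor complexity~\cite{Cob}. The important point is that the sequence $q$ does not depend on $k$.

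\begin{lemma}
\label{lem:blocks}
There are a constant $K$, a finite set $Q$, and a surjection $q\colon\NN\to Q$ with the following property. For each $k\ge1$, the set $\NN$ is partitioned into consecutive, possibly empty, intervals $I_k(0),I_k(1),\dots$, called \emph{blocks}, such that
\begin{enumerate}
\item each block has at most $Kk$ elements;
\item if $q(h)=q(h')$, then $I_k(h)$ and $I_k(h')$ have the same size, and corresponding elements $i,i'$ satisfy $\bx\iv{i}{i+k+1}=\bx\iv{i'}{i'+k+1}$.
\end{enumerate}
In particular, $p_\bx(k)\le K\,\#Q\,k$.
\end{lemma}

\begin{proof}
Let $U_m=\#(L\cap D^m)$, so that $|\rep(n)|\le m$ if and only if $n<U_m$. Let $c$ be the number of states of an automaton for $L$, and put $K=(\#D)^c$. We claim that, for $m\ge1$, the words of $L$ have at most $KU_{m-1}$ suffixes of length $m$. This is clear if $m<c$. Otherwise, delete the first $c$ letters of such a suffix to obtain a word $v$. Then $zv\in L$ for some $z$ with $|z|<c$. After padding with zeros, $v$ is a suffix of a word in $L\cap D^{m-1}$, which proves the claim. As a special case,
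\begin{equation}
\label{eq:growth}
U_m\le KU_{m-1}.
\end{equation}

Let $[h]$ be the expansion of $h$ in the integer base $\#D$, with $[0]=\varepsilon$. For $m=|\rep(k)|$, put
\[
I_k(h)=\{\val([h]v)\mid v\in D^m,\ [h]v\in L\}.
\]
Since $L$ is enumerated in radix order, these sets are consecutive intervals that partition $\NN$. Item~1 follows from the claim, because $U_{m-1}\le k$.

As $\cN$ is regular, there is a DFAO that maps a pair $(u,u')$ of words of equal length to $\bx[\val(u)+\val(u')]$ if $u,u'\in L$, and to an error symbol otherwise. Let $q(h)$ be its state after reading $([h],0^{|[h]|})$. Suppose that $q(h)=q(h')$. Continue the input with $(v,v')$, where $v\in D^m$ and $v'$ is the padded representation of some $j\le k$. We find that $[h]v\in L$ if and only if $[h']v\in L$, and that in this case $\bx[\val([h]v)+j]=\bx[\val([h']v)+j]$. This is Item~2.
\end{proof}

\begin{lemma}
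\label{lem:powers}
If $\bx$ is aperiodic and factor-balanced, then there is a constant $R$ such that, for every $p\ge1$, every interval on which $\bx[i]=\bx[i+p]$ holds has at most $Rp$ elements.
\end{lemma}

\begin{proof}
Call such an interval a \emph{$p$-run}. For fixed $p$, the sizes of the $p$-runs have a finite bound $R_p$. Otherwise, each word $w$ of length $p+1$ with $w[0]\ne w[p]$ is absent from arbitrarily long factors. Being balanced, it occurs only finitely often in $\bx$, and so $\bx$ is ultimately periodic.

Given $p$, color $q(h)$ \emph{empty} if $I_p(h)$ is empty, \emph{good} if $I_p(h)$ is a nonempty $p$-run, and \emph{bad} otherwise. By Lemma~\ref{lem:blocks}, this defines a coloring of $Q$. There are finitely many colorings. For each one that arises, choose an integer $p_0$ that produces it, and let $R'$ be the largest of the corresponding $R_{p_0}$.

Let $J$ be a $p$-run, and let $p_0$ be the chosen integer with the same coloring as $p$. Suppose that $J$ contains exactly $g\ge1$ nonempty blocks $I_p(h)$, the first and last having indices $h_1$ and $h_2$. For $h_1\le h\le h_2$, the state $q(h)$ is good or empty, and it is good for $g$ values of $h$. Hence $I_{p_0}(h_1)\cup\dots\cup I_{p_0}(h_2)$ is a $p_0$-run with at least $g$ elements, and $g\le R'$. So every $p$-run meets at most $R'+2$ blocks, and we can take $R=(R'+2)K$.
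\end{proof}

For fixed points of primitive substitutions, the next result is known~\cite{Ada,EPS}. Here we do not assume any form of recurrence.

\begin{proposition}
\label{prop:uniform}
If $\bx$ is factor-balanced, then it is uniformly factor-balanced.
\end{proposition}

\begin{proof}
If $\bx=uvvv\cdots$, then $S_w(N)-\mu_wN$ has period $|v|$ for $N\ge|u|$. So \eqref{eq:disc} holds with $C=|uv|$ for every $w$.

Now let $\bx$ be aperiodic. Consider the real vector space
\[
V=\Bigl\{g\in\RR^Q\Bigm|\|g\|_*:=\sup_{h_0}\Bigl|\sum_{h<h_0}g(q(h))\Bigr|<\infty\Bigr\}.
\]
It is finite-dimensional and $\|\cdot\|_*$ is a seminorm on it. Hence there is a constant $C_0$ with $\|g\|_*\le C_0\|g\|_\infty$ for all $g\in V$.

Let $w$ have length $k\ge1$. By Lemma~\ref{lem:blocks}, the formula
\[
g_w(q(h))=\#\{i\in I_k(h)\mid\bx\iv{i}{i+k}=w\}-\mu_w\,\#I_k(h)
\]
defines an element of $\RR^Q$. Its partial sums along $q$ are the values of $S_w(N)-\mu_wN$ at the block boundaries, so $g_w\in V$.

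Two occurrences of $w$ at distance $p$ give a $p$-run of size $k$, so $p\ge k/R$ by Lemma~\ref{lem:powers}. Therefore $\mu_w\le R/k$, and at most $KR+1$ occurrences start in any one block. It follows that $\|g_w\|_\infty\le KR+1$, and that $S_w(N)-\mu_wN$ varies by at most $KR+1$ inside a block. Thus $|S_w(N)-\mu_wN|\le(C_0+1)(KR+1)$ for all $N$ and all $w$.
\end{proof}

\subsection{Counting classes in Rauzy graphs}

In this subsection, we assume that every word is $C$-balanced in $\bx$. By Lemma~\ref{lem:blocks} and Theorem~\ref{thm:cas}, there is an integer $s$ with $p_\bx(k)-p_\bx(k-1)\le s$ for all $k\ge1$.

Fix $k\ge1$. A factor $u$ of length $n\ge k-1$ is a path with $n-k+1$ edges in $G_k$, and $\psi_k(u)$ counts how often each edge is used. This view of $k$-abelian equivalence comes from~\cite{KSZ,KPRW}. We call the length-$(k-1)$ prefix and suffix of $u$ its \emph{start} and its \emph{end}. By Lemma~\ref{lem:ksz}, they depend only on the class of $u$.

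Let $E$ consist of the edges leaving a right special vertex, the edges entering a left special vertex, and one arbitrary edge. Every vertex has an outgoing edge, and every vertex except possibly one has an incoming edge. Hence
\[
\#E\le 2s+2(s+1)+1=4s+3.
\]
An edge outside $E$ is the only edge of $G_k$ leaving its source and the only one entering its target. Put $H=(C+1)^{4s+3}$, which does not depend on $k$.

\begin{lemma}
\label{lem:fibers}
Let $n\ge k-1$. At most $H$ classes in $\cL_n(\bx)$ have a given start, and at most $H$ have a given end.
\end{lemma}

\begin{proof}
Let $F$ be the graph obtained from $G_k$ by deleting the edges of $E$. Its components are directed paths or directed cycles. A cycle would be a connected component of $G_k$, hence all of $G_k$, which is impossible since $E\neq\emptyset$. So $F$ is a disjoint union of directed paths.

Let $u,v\in\cL_n(\bx)$ have the same start or the same end, and suppose that $|u|_e=|v|_e$ for all $e\in E$. The function $f=\psi_k(u)-\psi_k(v)$ is supported on the edges of $F$, and its values sum to $0$. Let $\partial f$ assign to each vertex its inflow minus its outflow. Then $\partial f=\delta_y-\delta_z$, where $y,z$ are the two ends (if the starts agree) or the two starts (if the ends agree).

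Since $F$ is a union of paths, $f$ is determined by $\partial f$. If $y\ne z$, then $y$ and $z$ lie on the same path, because $\partial f$ sums to $0$ on each component. In that case $f$ is, up to sign, the indicator function of the segment between them, and its values do not sum to $0$. So $y=z$ and $f=0$, which gives $u\sim_kv$. Finally, the tuple $(|u|_e)_{e\in E}$ takes at most $H$ values on $\cL_n(\bx)$.
\end{proof}

A position $i$ is \emph{$(k,n)$-novel} if no $j<i$ satisfies $\bx\iv{j}{j+n}\sim_k\bx\iv{i}{i+n}$. There are exactly $\rho^k_\bx(n)$ such positions.

\begin{lemma}
\label{lem:novel}
For all $k\ge1$ and $n\ge0$, the $(k,n)$-novel positions form a union of at most $1+2(4s+3)H$ intervals.
\end{lemma}

\begin{proof}
If $n<k-1$, then $\sim_k$ and $\sim_{n+1}$ agree on words of length $n$. So we may assume that $n\ge k-1$. Put $u_i=\bx\iv{i}{i+n}$. Let $e_i$ and $e'_i$ be the length-$k$ prefix and suffix of $\bx\iv{i}{i+n+1}$. These edges go from the start of $u_i$ to the start of $u_{i+1}$, and from the end of $u_i$ to the end of $u_{i+1}$, respectively. Moreover, $\psi_k(u_{i+1})=\psi_k(u_i)-\delta_{e_i}+\delta_{e'_i}$. So the class of $u_{i+1}$ is determined by the class of $u_i$ and the pair $(e_i,e'_i)$.

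Suppose that $i+1$ is novel and $i$ is not. Choose $j<i$ with $u_j\sim_ku_i$. Since $u_{j+1}\not\sim_ku_{i+1}$, we have $(e_j,e'_j)\ne(e_i,e'_i)$. But $e_j$ and $e_i$ have the same source, and so do $e'_j$ and $e'_i$. Hence $e_i\in E$ or $e'_i\in E$, and the start or the end of $u_{i+1}$ is the target of an edge of $E$. By Lemma~\ref{lem:fibers}, at most $2H\,\#E$ classes have this property, and each class has only one novel position. This bounds the number of maximal intervals of novel positions that do not begin at $0$.
\end{proof}

\begin{lemma}
\label{lem:diff}
The difference $\rho^k_\bx(n+1)-\rho^k_\bx(n)$ is bounded uniformly in $k$ and $n$. If all extension graphs of $\bx$ are forests, then so is $\rho^{k+1}_\bx(n)-\rho^k_\bx(n)$.
\end{lemma}

\begin{proof}
For $n<k-1$, the first difference equals $p_\bx(n+1)-p_\bx(n)$, which lies in $[0,s]$. For $n\ge k-1$, let $\mathcal{P}$ be the set of pairs $([u],e)$, where $ua\in\cL_{n+1}(\bx)$ with $a\in A$, the class of $u$ is $[u]$, and $e$ is the length-$k$ suffix of $ua$. The maps $([u],e)\mapsto[u]$ and $([u],e)\mapsto[ua]$ are well defined and onto the classes of lengths $n$ and $n+1$. Both are injective on the pairs with $e\notin E$, since such an edge is determined by its source, and also by its target. By Lemma~\ref{lem:fibers}, at most $H\,\#E$ pairs have $e\in E$. So $\rho^k_\bx(n)$ and $\rho^k_\bx(n+1)$ both lie between $\#\mathcal{P}-H\,\#E$ and $\#\mathcal{P}$.

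The second difference is $0$ for $n<k$, so let $n\ge k$. Suppose that $u\sim_kv$ and that $u,v$ have the same length-$k$ prefix and the same length-$k$ suffix. Put $f=\psi_{k+1}(u)-\psi_{k+1}(v)$ and let $w\in\cL_{k-1}(\bx)$. The sum $\sum_b|u|_{awb}$ equals $|u|_{aw}$, minus $1$ if $aw$ is a suffix of $u$. Hence $\sum_bf(awb)=0$ for each letter $a$, and symmetrically $\sum_af(awb)=0$ for each letter $b$. Thus $f$ weights the edges of the extension graph of $w$ with sum $0$ at every vertex. Removing leaves one at a time shows that $f=0$, so $u\sim_{k+1}v$.

Consequently, a $\sim_k$-class splits into at most $(\#A)^2$ classes for $\sim_{k+1}$. It can split only if its start is right special or its end is left special. By Lemma~\ref{lem:fibers}, at most $(2s+1)H$ classes are of this kind.
\end{proof}

\subsection{Synchronization and effective computation}

We need one more lemma. It is a standard pumping argument; compare~\cite{GSS}.

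\begin{lemma}
\label{lem:pump}
An $\cN$-synchronized function $f\colon\NN\to\NN$ with $f(n)=o(n)$ is bounded.
\end{lemma}

\begin{proof}
Let an automaton with $c$ states recognize the graph of $f$, and suppose that $|\rep(f(n))|>c$ for some $n$. The last $c$ letters of a representation of $(n,f(n))$ contain a loop. Pumping it gives integers $n_j$ such that $m_j=|\rep(f(n_j))|$ tends to infinity and $|\rep(n_j)|\le m_j+c'$, with $c'\ge0$ constant. Then $n_j\to\infty$, and \eqref{eq:growth} gives $n_j<U_{m_j+c'}\le K^{c'+1}U_{m_j-1}\le K^{c'+1}f(n_j)$. This is a contradiction.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}
\label{thm:main}
Let $\bx$ be automatic in a regular numeration system $\cN$. The following statements are equivalent.
\begin{enumerate}
\item For each $k\ge1$, the function $\rho^k_\bx$ is bounded.
\item For each $k\ge1$, the function $\rho^k_\bx$ is $\cN$-automatic.
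\item The sequence $\bx$ is uniformly factor-balanced.
\item There is a constant $B$ such that $\rho^k_\bx(n)\le Bk$ for all $k\ge1$ and $n\ge0$.
\item The function $(k,n)\mapsto\rho^k_\bx(n)$ is $\cN$-synchronized, and $\rho^k_\bx(n)=o(n)$ for each fixed $k$.
\end{enumerate}
Given automata for $\bx$ and for addition in $\cN$, one can decide whether these statements hold. If they do, one can compute the automaton in Item~5.
\end{theorem}

\begin{proof}
Items~2 and~4 each imply Item~1 trivially, and Item~5 implies it by Lemma~\ref{lem:pump}. Item~1 implies Item~3 by Proposition~\ref{prop:uniform}.

Assume Item~3. Lemma~\ref{lem:fibers} gives $\rho^k_\bx(n)\le Hp_\bx(k-1)$ for $n\ge k-1$, and this bound is trivial for smaller $n$. With Lemma~\ref{lem:blocks}, we obtain Item~4. By Theorem~\ref{thm:source}, the relation ``$i$ is $(k,n)$-novel'' is definable. Let $J$ be the bound of Lemma~\ref{lem:novel}. Then $\rho^k_\bx(n)=z$ if and only if there are $a_1\le b_1\le\dots\le a_J\le b_J$ such that
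\[
\forall i\ \Bigl(i\text{ is $(k,n)$-novel}\iff\bigvee_{r=1}^Ja_r\le i<b_r\Bigr)
\quad\text{and}\quad z+\sum_{r=1}^Ja_r=\sum_{r=1}^Jb_r.
\]
This is a first-order formula, so Item~5 holds. For fixed $k$, the function $\rho^k_\bx$ is definable and bounded, which gives Item~2.

Item~3 says that the rational series $\Delta_\bx$ has a finite image. This is decidable, by the theorem of Jacob and of Mandel and Simon; see~\cite{MS} and~\cite[Chapter~9]{BR}. When it holds, we try $J=1,2,\dots$ until the decidable sentence ``for all $k\ge1$ and $n$, some $z$ satisfies the formula above'' is true.
\end{proof}

The order of growth in Item~4 is exact for aperiodic sequences, since $\rho^k_\bx(k-1)=p_\bx(k-1)\ge k$. Lemma~\ref{lem:diff} now gives the following statement. It was obtained by computer for the Tribonacci sequence in~\cite[Theorem~20]{CDOPSS}.

\begin{corollary}
\label{cor:diff}
Under the conditions of Theorem~\ref{thm:main}, the function $(k,n)\mapsto\rho^k_\bx(n+1)-\rho^k_\bx(n)$ is $\cN$-automatic. If all extension graphs of $\bx$ are forests, then so is $(k,n)\mapsto\rho^{k+1}_\bx(n)-\rho^k_\bx(n)$.
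\end{corollary}

\subsection{Application to the Tribonacci sequence}
\label{sec:trib}

Let $\bt$ be the fixed point of $\tau\colon0\mapsto01,\ 1\mapsto02,\ 2\mapsto0$. Here $\cN_\tau$ is the usual Tribonacci system, which is regular. Let $\theta$ be the Pisot root of the irreducible polynomial $P(X)=X^3-X^2-X-1$.

We use the following classical facts~\cite{AR,GJ}. The sequence $\bt$ is recurrent and $p_\bt(n)=2n+1$. For each length, it has exactly one right special factor and exactly one left special factor, the latter being a prefix. Its bispecial factors are $Z_0=\varepsilon$ and $Z_{m+1}=\tau(Z_m)0$. Moreover, its extension graphs are trees~\cite{Tree}, and it is factor-balanced~\cite{BCB}. So Theorem~\ref{thm:main} and Corollary~\ref{cor:diff} apply.

We start with an exact formula. Put $b_m=|Z_m|=\sum_{i<m}|\tau^i(0)|$ and $b_{-1}=-1$. For $v\in\NN^3$, put $\ell_m(v)=\sum_av_a|\tau^m(a)|$. Let $*$ be a new symbol, and let
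\[
\Sigma=\bigl\{(\alpha,\alpha',\psi_1(\bt\iv{j}{j'}))\bigm| j\le j',\ \alpha\in\{*,\bt[j]\},\ \alpha'\in\{*,\bt[j']\}\bigr\}.
\]

\begin{lemma}
\label{lem:formula}
Let $r=k-1\le n$ and $N=n-r$. Choose $m\ge0$ with $b_{m-1}<r\le b_m$, and put $c=b_m-r$. Define the integer intervals $J_*=[0,c+1)$ and $J_a=[c+1,|\tau^m(a)|)$ for $a\in\{0,1,2\}$. Then
\begin{equation}
\label{eq:formula}
\rho^k_\bt(n)=\sum_{(\alpha,\alpha',v)\in\Sigma}\#\bigl(J_\alpha\cap(J_{\alpha'}+\ell_m(v)-N)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The letter $0$ marks exactly the beginnings of the words $\tau(a)$ in $\tau(\bt)$. By induction on $m$, the word $Z_m$ therefore occurs exactly at the positions $s_j=|\tau^m(\bt\iv{0}{j})|$. The prefixes of lengths $r,\dots,b_m-1$ are left special but not bispecial, so they are not right special. Hence the prefix $\Lambda=\bt\iv{0}{r}$ also occurs exactly at the positions $s_j$. The path of $\bt$ in $G_k$ is thus $\gamma_{\bt[0]}\gamma_{\bt[1]}\cdots$, where $\gamma_a$ is the first-return loop at $\Lambda$ that spells $\tau^m(a)\Lambda$.

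All vertices other than $\Lambda$ have in-degree $1$, so the three loops are simple. They share their first $c$ edges, which spell $Z_m$ and lead to the right special vertex. Note that $c<b_m-b_{m-1}=\min_a|\tau^m(a)|$. Since there is no other right special vertex, the loops leave it by three different edges, and they do not meet again before $\Lambda$. In particular, their edge-count vectors are linearly independent. Moreover, for $0\le o<|\tau^m(\bt[j])|$, the vertex at position $s_j+o$ is coded bijectively by the pair $(\alpha,o)$ with $\alpha\in\{*,\bt[j]\}$ and $o\in J_\alpha$.

A length-$n$ factor is the path from some position $s_j+o$ to the position $s_{j'}+o'=s_j+o+N$. Put $v=\psi_1(\bt\iv{j}{j'})$. The edge-count vector of this path is $\sum_av_a\gamma_a$, plus the simple path from $\Lambda$ to $(\alpha',o')$, minus the simple path from $\Lambda$ to $(\alpha,o)$. By Lemma~\ref{lem:ksz}, the classes therefore correspond bijectively to the tuples $(\alpha,o,\alpha',o',v)$ that arise. These are exactly the tuples with $(\alpha,\alpha',v)\in\Sigma$, $o\in J_\alpha$, $o'\in J_{\alpha'}$, and $\ell_m(v)+o'-o=N$.
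\end{proof}

Put $f(k,n)=\rho^k_\bt(n)$ for $k\ge1$, and $f(0,n)=0$. By Corollary~\ref{cor:diff} and the boundedness of $\rho^1_\bt$, the function $f$ is Lipschitz on $\NN^2$. It is also self-similar up to a bounded error.

\begin{lemma}
\label{lem:scaling}
We have $f(\lfloor\theta k\rfloor,\lfloor\theta n\rfloor)=\theta f(k,n)+O(1)$, uniformly in $k$ and $n$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. If $n<k$, then both values of $f$ are given by $p_\bt$, and the claim is clear. So let $n\ge k\ge1$, and use the notation of Lemma~\ref{lem:formula}.

As $\theta$ is a Pisot number, $|\tau^m(a)|=\lambda_a\theta^m+O(\eta^m)$ for some $\eta<1$. Put $\lambda(v)=\sum_av_a\lambda_a$. Every prefix of $\bt$ is a product of words $\tau^i(0)$ with distinct $i$, so the error terms are summable. Taking differences of prefixes, we get
\begin{equation}
\label{eq:lengths}
\ell_m(v)=\theta^m\lambda(v)+O(1),
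\end{equation}
uniformly in $m$ and in the Parikh vector $v$ of a factor of $\bt$. In particular, $\ell_{m+1}(v)=\theta\ell_m(v)+O(1)$ and $b_{m+1}=\theta b_m+O(1)$.

A nonzero term of~\eqref{eq:formula} has $\ell_m(v)-N=O(\theta^m)$. By~\eqref{eq:lengths}, the length $\ell_0(v)$ is then $N\theta^{-m}+O(1)$. Since $\rho^1_\bt$ is bounded, the sum has a uniformly bounded number of nonzero terms.

Choose $r'$ with $b_m<r'\le b_{m+1}$ and $r'=\theta r+O(1)$, and put $N'=\lfloor\theta N\rfloor$. Compare formula~\eqref{eq:formula} for $(r,N)$ and for $(r',N')$. The index set $\Sigma$ is the same, and every endpoint of every interval is multiplied by $\theta$, up to $O(1)$. Since
\[
\#\bigl([y,z)\cap[y',z')\bigr)=\max\bigl(0,\min(z,z')-\max(y,y')\bigr),
\]
every term is also multiplied by $\theta$, up to $O(1)$. Hence $f(r'+1,N'+r')=\theta f(k,n)+O(1)$. We conclude because $f$ is Lipschitz.
\end{proof}

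A \emph{sequence automaton}~\cite{CCDO} is a partial deterministic automaton whose transitions are labeled by elements of $\ZZ^\NN$. Let $\shift$ be the shift on $\ZZ^\NN$. The automaton keeps a current sequence $\pi$, initially zero, and a transition labeled $W$ replaces $\pi$ by $\shift\pi+W$. The output is $\pi[0]$. The \emph{polynomial} of the automaton is the minimal polynomial of a linear recurrence satisfied by all its labels.

\begin{theorem}
\label{thm:trib}
The function $(k,n)\mapsto\rho^k_\bt(n)$ is synchronized in the Tribonacci numeration system. It is computed by a sequence automaton of polynomial $X^3-X^2-X-1$, and also by one of polynomial $(X-1)(X^3-X^2-X-1)$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main}. For the others, put $\varphi(n)=|\tau(\bt\iv{0}{n})|=\theta n+O(1)$. This function appends a zero to a representation, so it is synchronized. Deleting the last digit of a representation of $n$ gives the definable integer $n^-$ with $\varphi(n^-)\le n<\varphi(n^-+1)$. Since $n=\theta n^-+O(1)$ and $f$ is Lipschitz, Lemma~\ref{lem:scaling} yields
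\begin{equation}
\label{eq:online}
f(k,n)=\varphi(f(k^-,n^-))+O(1).
\end{equation}

Let $Y(N)=(|\tau^m(\bt\iv{0}{N})|)_{m\in\NN}$. This sequence satisfies the recurrence with polynomial $P$. Also, $Y(N)[0]=N$ and $\shift Y(N)=Y(\varphi(N))$. Put
\[
W(k,n)=Y(f(k,n))-\shift Y(f(k^-,n^-)).
\]
Up to sign, $W(k,n)$ is $(|\tau^m(u)|)_{m\in\NN}$, where $u$ is the factor of $\bt$ between the positions $f(k,n)$ and $\varphi(f(k^-,n^-))$. By~\eqref{eq:online}, the length of $u$ is bounded. As $f$ is synchronized, the word $u$ and the sign are definable from $(k,n)$. So $W$ takes finitely many values and is computed by a DFAO.

Restrict this DFAO to valid inputs, and label each transition by the output of its target. By induction on the length of the input, the current sequence after reading $(k,n)$ is $Y(f(k,n))$. So this sequence automaton computes $f$, and its polynomial is $P$.

Finally, let $T=(|\tau^m(0)|-1)_{m\in\NN}$, whose minimal polynomial is $(X-1)P$. Start from a fresh copy of the initial state. Add $T$ to the labels of the transitions leaving that copy, and add $T-\shift T$ to all other labels. After a nonempty input, the current sequence is now $Y(f(k,n))+T$. The output is unchanged because $T[0]=0$. The initial transition on the digit pair $(0,0)$ has label $T$, so the polynomial is $(X-1)P$.
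\end{proof}

\section{The case of substitutions}
\label{sec:subst}

In this section, $\tau$ is a nonerasing substitution and $\bx=\tau^\omega(a)$. We no longer assume that the numeration system is regular. We call $\bx$ \emph{expanding} if some letter $b$ with $|\tau(b)|\ge2$ occurs infinitely often in $\bx$.

This condition holds if $\tau$ is primitive, and also if $\bx$ is aperiodic. Indeed, if it fails, then there is $c\ge1$ such that $\bx[n+c]$ is the single letter $\tau(\bx[n])$ for all large $n$. This makes $\bx$ ultimately periodic.

\subsection{Addition in Dumont--Thomas numeration systems}

The next proof follows the bounded-carry argument of Bruy\`ere and Hansel~\cite{BH} and of Carton et al.~\cite{CCDO}. Balance takes the place of their Pisot condition.

\begin{proposition}
\label{prop:add}
Suppose that $\bx$ is expanding and that $\rho^1_\bx$ is bounded. For all morphisms $f_1,\dots,f_r\colon A^*\to(\ZZ,+)$, the relation
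\[
f_1(\bx\iv{0}{n_1})+\dots+f_r(\bx\iv{0}{n_r})=0
\]
is $\cN_\tau$-synchronized. In particular, $\cN_\tau$ is regular.
\end{proposition}

\begin{proof}
By~\eqref{eq:disc}, there are real numbers $\bar f_i$ with $f_i(\bx\iv{0}{n})=\bar f_in+O(1)$. Likewise, $|\tau(\bx\iv{0}{n})|=\beta n+O(1)$ with $\beta=\sum_b\mu_b|\tau(b)|$. A balanced letter that occurs infinitely often has positive frequency. Since $\bx$ is expanding, it follows that $\beta>1$.

For a tuple $U=(u_1,\dots,u_r)$ of words of $L$ of equal length, with values $n_1,\dots,n_r$, put
\[
t(U)=\sum_i\bar f_in_i\qquad\text{and}\qquad z_m(U)=\sum_if_i\bigl(\tau^m(\bx\iv{0}{n_i})\bigr).
\]
We must show that $\mathcal{Z}=\{U\mid z_0(U)=0\}$ is a regular language. For fixed $m$, the word $\tau^m(\bx\iv{0}{n})$ is a prefix of $\bx$ of length $\beta^mn+O(1)$. So, for fixed $m$,
\begin{equation}
\label{eq:zm}
z_m(U)=\beta^mt(U)+O(1).
\end{equation}

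By~\eqref{eq:dt}, there is a constant $c$ such that $|t(Ud)-\beta t(U)|\le c$ whenever $d$ is a tuple of digits and $Ud$ is valid. By~\eqref{eq:zm} with $m=0$, we have $|t|\le c_0$ on $\mathcal{Z}$ for some $c_0$. We enlarge $c_0$ so that $c_0+c\le\beta c_0$. Then $|t(Ud)|\le c_0$ implies $|t(U)|\le c_0$, so $|t|\le c_0$ on all prefixes of words of $\mathcal{Z}$.

By~\eqref{eq:zm}, the integer vector $(z_m(U))_{m<\#A}$ takes finitely many values on these prefixes. By the Cayley--Hamilton theorem applied to $M_\tau$, this vector determines $z_m(U)$ for every $m$. Iterating~\eqref{eq:dt} shows that the validity of $UV$ and the value of $z_0(UV)-z_{|V|}(U)$ depend only on $V$ and on the letters $\bx[n_1],\dots,\bx[n_r]$. Hence $\mathcal{Z}$ has finitely many left quotients, and it is regular. Addition is the case $f_1=f_2=-f_3=|\cdot|$.
\end{proof}

\subsection{Generalized abelian complexity}

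The following transfer argument is known in various forms; compare~\cite{Ada,EPS,PS}. We include it because we need erasing morphisms.

\begin{lemma}
\label{lem:transfer}
Let $\sigma$ be a morphism such that $\by=\sigma(\bx)$ is infinite. Let $w$ be a nonempty word, and suppose that $|\sigma(u)|\ge|w|$ for all $u\in\cL_r(\bx)$. If $\rho^{r+1}_\bx$ is bounded, then $w$ is balanced in $\by$.
\end{lemma}

\begin{proof}
Put $N_n=|\sigma(\bx\iv{0}{n})|$. By~\eqref{eq:disc}, $N_n=\gamma n+O(1)$, and $\gamma>0$ because $\by$ is infinite. The number of occurrences of $w$ in $\by$ that start in $[N_i,N_{i+1})$ depends only on $\bx\iv{i}{i+r+1}$. So the number that start before $N_n$ is a fixed linear combination of the $S_u(n)$ with $|u|=r+1$. It therefore equals $\gamma'n+O(1)=(\gamma'/\gamma)N_n+O(1)$ for some $\gamma'$. Since $N_{n+1}-N_n$ is bounded, the word $w$ satisfies~\eqref{eq:disc} in $\by$.
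\end{proof}

\begin{theorem}
\label{thm:subst}
Let $\bx$ be a fixed point of a nonerasing prolongable substitution $\tau$. Assume that $\bx$ is expanding; for instance, $\bx$ is aperiodic or $\tau$ is primitive.
\begin{enumerate}
\item For each $k\ge1$, the function $\rho^k_\bx$ is $\cN_\tau$-automatic if and only if it is bounded.
\item If every $\rho^k_\bx$ is bounded, then $(k,n)\mapsto\rho^k_\bx(n)$ is $\cN_\tau$-synchronized and is $O(k)$. The same holds for every infinite sequence $\by=\sigma(\bx)$, where $\sigma$ is a possibly erasing morphism, and each $\rho^k_\by$ is $\cN_\tau$-automatic.
\item If $\tau$ is primitive, then the hypothesis of Item~2 holds as soon as $\rho^2_\bx$ is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
For Item~1, an automatic function is bounded. Conversely, let $\rho^k_\bx$ be bounded. As in~\cite{CDOPSS}, we pass to the sliding-block code $(\bx\iv{i}{i+k})_{i\in\NN}$. It is a fixed point of the \emph{$k$-block substitution} $\tau_k$, which maps $u\in\cL_k(\bx)$ to the list of the first $|\tau(u[0])|$ length-$k$ factors of $\tau(u)$. This fixed point is expanding and its letters are balanced.

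The map $u\mapsto u[0]$ sends the addressing automaton of $\tau_k$ to that of $\tau$, and corresponding states have the same outgoing labels. So $\cN_{\tau_k}=\cN_\tau$. By Proposition~\ref{prop:add} applied to $\tau_k$, this system is regular and $S_w$ is synchronized for each $w\in\cL_k(\bx)$. By Lemma~\ref{lem:ksz}, the relation ``$i$ is $(k,n)$-novel'' is then definable for our fixed $k$. For each constant $z$, the statement ``there are exactly $z$ novel positions'' is first-order. Hence the bounded function $\rho^k_\bx$ is automatic, as in~\cite{Sh21}.

For Item~2, it suffices to treat $\by$, since $\sigma$ may be the identity. By Proposition~\ref{prop:add}, the system $\cN_\tau$ is regular and $n\mapsto N_n=|\sigma(\bx\iv{0}{n})|$ is synchronized. As $\by[N_n+d]=\sigma(\bx[n])[d]$ for $d<|\sigma(\bx[n])|$, the sequence $\by$ is definable, hence automatic. We have $|\sigma(u)|=\gamma|u|+O(1)$ for the factors $u$ of $\bx$, with $\gamma>0$. So Lemma~\ref{lem:transfer} applies to every $w$, with $r$ large enough, and $\by$ is factor-balanced. Now apply Theorem~\ref{thm:main}.

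Item~3 is known~\cite{Ada,EPS}. It also follows from Lemma~\ref{lem:transfer} with $r=1$ and $\sigma=\tau^m$ for large $m$.
\end{proof}

Item~2 answers the question in~\cite[Question~47]{CDOPSS}, on the automaticity of the $k$-abelian complexities of morphic images, for all factor-balanced fixed points. The next example is not covered by the Pisot hypotheses of~\cite{CDOPSS}.

\begin{example}
\label{ex:nonpisot}
The substitution $0\mapsto010,\ 1\mapsto10$ is the square of the Sturmian morphism $0\mapsto10,\ 1\mapsto0$. Its fixed point starting with $0$ is Sturmian, hence factor-balanced~\cite[Theorem~4.1]{KSZ}. Its $2$-block substitution is $a\mapsto aba,\ b\mapsto bc,\ c\mapsto abc$, with characteristic polynomial $(X-1)(X^2-3X+1)$. The latter substitution is not ultimately Pisot. Its fixed point starting with $a$ is a sliding-block code of a Sturmian sequence, so it is factor-balanced, and Theorem~\ref{thm:subst} applies to it.
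\end{example}

\subsection{Application to Pisot substitutions}

For Pisot substitutions, boundedness is also necessary for synchronization.

\begin{theorem}
\label{thm:pisot}
Let $\bx$ be a fixed point of a primitive, prolongable, ultimately Pisot substitution $\tau$. Exactly one of the following holds, and one can decide which.
\begin{enumerate}
\item The function $\rho^2_\bx$ is bounded. Then $(k,n)\mapsto\rho^k_\bx(n)$ is $\cN_\tau$-synchronized and $O(k)$, and each $\rho^k_\bx$ is $\cN_\tau$-automatic.
\item The function $\rho^2_\bx$ is unbounded. Then, for each fixed $k\ge2$, the function $\rho^k_\bx(n)$ is unbounded, is $O((\log n)^{p_\bx(k)})$, and is neither $\cN_\tau$-automatic nor $\cN_\tau$-synchronized.
\end{enumerate}
\end{theorem}

\begin{proof}
Item~1 follows from Theorem~\ref{thm:subst}. Decidability follows from Item~3 of that theorem and from Theorem~\ref{thm:main}, since $\cN_\tau$ is effectively regular.

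For Item~2, let $\theta$ be the Perron eigenvalue of $M_\tau$, with positive right eigenvector $\xi$. It is simple, and all other eigenvalues have modulus less than $1$. Fix a nonempty word $w$. The vectors $c_m=(|\tau^m(b)|_w)_{b\in A}$ satisfy $c_{m+1}=M_\tau c_m+O(1)$. Projecting onto $\RR\xi$ and onto the complementary invariant subspace gives $c_m=\gamma\theta^m\xi+O(1)$. In the same way, $(|\tau^m(b)|)_{b\in A}=\gamma'\theta^m\xi+O(1)$ with $\gamma'>0$. Thus $|\tau^m(b)|_w=(\gamma/\gamma')|\tau^m(b)|+O(1)$.

By repeated desubstitution, every factor $u$ of length $n\ge2$ is a product of $O(\log n)$ words of the form $\tau^m(b)$. So $|u|_w=(\gamma/\gamma')n+O(\log n)$, and Lemma~\ref{lem:ksz} gives the upper bound. Finally, $\rho^k_\bx\ge\rho^2_\bx$ is unbounded. It is therefore not automatic, and by Lemma~\ref{lem:pump} it is not synchronized.
\end{proof}

The second case occurs even for binary unimodular Pisot substitutions. So the hypothesis on $\tau_2$ in~\cite[Corollary~41]{CDOPSS}, which the abstract of that paper omits, cannot simply be dropped. Adamczewski~\cite{Ada} describes how the spectrum of $\tau_2$ governs such growth; we give a direct verification.

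\begin{example}
\label{ex:twisted}
Let $\tau\colon0\mapsto001,\ 1\mapsto10$, with characteristic polynomial $X^2-3X+1$, and let $\bx=\tau^\omega(0)=00100110\cdots$. Let $c(u)=|u|_{01}+|u|_{10}$ count the changes of letter in a nonempty word $u$. Each $\tau(b)$ contains one change. The junction in $\tau(b)\tau(b')$ is a change exactly when $b=b'$. Hence $c(\tau(u))=2|u|-1-c(u)$. For
\[
g(u)=5c(u)-2|u|_0-4|u|_1,
\]
this gives $g(\tau(u))=-g(u)-5$, and so $g(\tau^2(u))=g(u)$.

Put $u_0=0$ and $u_{j+1}=\tau^2(u_j)0$. The word $\tau^2(0)$ starts with $00$ and ends with $0$. Therefore each $u_j0$ is a prefix of $\bx$, and $g(u_{j+1})=g(u_j)-2$. If $\rho^2_\bx$ were bounded, then~\eqref{eq:disc} would give $g(u_j)=\gamma|u_j|+O(1)$ for some $\gamma$. This is impossible, since $g(u_j)=-2j-2$ and $|u_j|\ge2^j$.
\end{example}

\section{Open problems and questions}
\label{sec:open}

Our results say nothing about regularity when $\rho^k_\bx$ is unbounded. The counterexample of~\cite{ARRSS} comes from a substitution that is not ultimately Pisot, which leaves the following question.

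\begin{question}
In the second case of Theorem~\ref{thm:pisot}, is $\rho^k_\bx$ always $\cN_\tau$-regular? What happens for Example~\ref{ex:twisted}?
\end{question}

We have not computed the automata of Theorem~\ref{thm:trib}, and the bound of Lemma~\ref{lem:novel} is probably far from sharp.

\begin{question}
How many intervals of novel positions does the Tribonacci sequence need? How large is the minimal automaton that synchronizes $(k,n)\mapsto\rho^k_\bt(n)$?
\end{question}

\end{document}
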